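\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\qA}{\overline{\mathscr{A}}}
\DeclareMathOperator{\rt}{rt}

\title{Adversarial Synchronization by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alice and Bob build a word over the alphabet of a finite deterministic automaton with $n$ states. Alice appends one letter per move and wants the word to reset the automaton; Bob opposes her and may append arbitrary words. Lipin and Volkov proved that if Alice can win at all, then she can win in at most $n-1$ moves. We give a short proof by induction on $n$. Alice first wins on a quotient automaton and then spends one move on each edge of a tree.
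\end{abstract}

\maketitle

\section{Introduction}

\subsection{Synchronizing automata}
A \emph{DFA} $\mA=(Q,\Sigma)$ consists of a finite nonempty set $Q$ of \emph{states} and a finite nonempty set $\Sigma$ of \emph{letters}, each of which acts as a map $Q\to Q$. A word $w\in\Sigma^*$ acts letter by letter from left to right. We write $q{\cdot}w$ for the image of a state $q$, and $P{\cdot}w$ for the image of a set $P\subseteq Q$.

A word $w$ \emph{merges} the states $p$ and $q$ if $p{\cdot}w=q{\cdot}w$. Every word beginning with $w$ then merges them too. If $w$ merges all pairs of states, it is a \emph{reset word}, and so is $uwv$ for all $u,v\in\Sigma^*$. A DFA with a reset word is \emph{synchronizing}, and the least length of such a word is its \emph{reset threshold} $\rt(\mA)$. The \v{C}ern\'y conjecture predicts that $\rt(\mA)\le(|Q|-1)^2$; see \cite{Vo22,List} for its history and for partial results.

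\subsection{Synchronization games}
Games in which one player tries to produce a reset word while another interferes go back to Fominykh and Volkov~\cite{FV}; see also~\cite{FMV}. Originally, both players chose single letters. Fernau, Haase, Hoffmann, and Volkov \cite[Section~5.4]{FHHV} also considered an opponent who may choose whole words. The main theorem of Lipin and Volkov \cite[Theorem~3.6]{LV} says that if such an opponent can be beaten on a DFA with $n$ states, then $n-1$ moves suffice, whence the reset threshold is at most $n-1$. As they point out, together with \cite{FHHV} this recovers the bound of Almeida and Steinberg \cite[Theorem~2.6]{AS} for automata with transition monoids in the class $\mathbf{DS}$.

The only earlier proof of the theorem known to us is the one in~\cite{LV}. It builds a chain of relations $E_0\subseteq E_1\subseteq\cdots$ on the states, a distance function, and the nested family of the connected components of all these relations. Each position of the game receives a `characteristic', defined by minimizing over a family of connected graphs. The characteristics are then counted, and the synchronizing player is shown to be able to avoid repeating any of them.

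\subsection{Our contribution}
We prove the same theorem, both for the length of the game and for the reset threshold, using a single graph on the states. If this graph has $k$ components, then $k-1$ moves bring all states into one component, by induction, and at most $n-k$ further moves collapse that component. No distance, hierarchy of components, or function of positions is needed. The complete proof is in Subsection~\ref{subsec:main}. In Subsection~\ref{subsec:words}, the same argument yields a second bound from~\cite{LV}.

The ingredients have precedents. Our graph is the relation $E_1$ of~\cite{LV}, and Lemma~\ref{lem:edge} and the first assertion of Lemma~\ref{lem:quotient} correspond to special cases of \cite[Proposition~3.1]{LV}. Components and spanning trees also appear in~\cite{LV}, in the count of characteristics. The relation $E_1$ is a one-letter version of the stability relation of Culik, Karhum\"aki, and Kari~\cite{CKK}. Resetting a quotient first and one of its classes afterwards is a familiar scheme for ordinary synchronization; it is used by Ananichev and Volkov~\cite{AV}, Trahtman~\cite{Tr}, and Volkov~\cite{Vo09}. What we add is the observation that this scheme works against an adversary when applied to $E_1$ alone, at the price of one move per edge of a spanning tree.

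\subsection{Prerequisites}
The proofs use no results from the papers cited above. We need only the fact that a connected graph with $c$ vertices has a spanning tree, which has $c-1$ edges and may be chosen to contain any prescribed edge.

\section{The rules of the game}

In the \emph{$\omega$-game} on a DFA $\mA=(Q,\Sigma)$, Alice and Bob alternately extend a word called the \emph{history}, which is initially empty. A move of Alice appends one letter. A move of Bob appends any word from $\Sigma^*$, possibly the empty one. Alice wins once the history is a reset word. Following~\cite{LV}, we call $\mA$ an \emph{$A_\omega$-automaton} if she has a winning strategy.

The choice of the first player affects neither the winner nor the number of moves Alice needs. Indeed, a game opened by Alice is a game that Bob has opened with the empty word. Conversely, Alice may ignore Bob's opening word, since prefixing a word to a reset word gives a reset word. We therefore let Bob open, and we call a move of Bob together with Alice's answer a \emph{round}. It is harmless to let the play continue after Alice has won, since the history then remains a reset word.

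\section{Synchronization speed}

\subsection{Reset thresholds of $A_\omega$-automata}\label{subsec:main}

For a DFA $\mA=(Q,\Sigma)$, let $G(\mA)$ be the undirected graph on $Q$ in which distinct states $p$ and $q$ are adjacent if and only if
\begin{equation}\label{eq:edge}
\text{for every word $w$ there is a letter $x$ such that $wx$ merges $p$ and $q$.}
\end{equation}
By a \emph{component} we mean the vertex set of a connected component of $G(\mA)$.

\begin{lemma}\label{lem:edge}
If $\mA$ is an $A_\omega$-automaton with more than one state, then $G(\mA)$ has an edge.
\end{lemma}

\begin{proof}
Otherwise, for any distinct states $p,q$ there is a word $w$ such that $p{\cdot}wx\ne q{\cdot}wx$ for all letters $x$. Bob fixes two distinct states and, in each round, plays such a word for their images under the current history. The images are still distinct when the round ends, so Alice never wins.
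\end{proof}

\begin{lemma}\label{lem:quotient}
Every letter maps each component into a component. Thus the components are the states of a quotient DFA $\qA$ over $\Sigma$. If $\mA$ is an $A_\omega$-automaton, then so is $\qA$.
\end{lemma}

\begin{proof}
Let $p,q$ be adjacent and let $a$ be a letter. Applying \eqref{eq:edge} to the words beginning with $a$ shows that $p{\cdot}a$ and $q{\cdot}a$ are equal or adjacent. Hence $a$ maps connected sets to connected sets. Every reset word for $\mA$ resets $\qA$, so a strategy with which Alice wins on $\mA$ also wins on $\qA$.
\end{proof}

\begin{lemma}\label{lem:tree}
For each component $C$, Alice can ensure that the history after $|C|-1$ rounds maps $C$ to a single state.
\end{lemma}

\begin{proof}
Alice takes a spanning tree of $C$ and devotes one round to each of its $|C|-1$ edges. In the round devoted to $\{p,q\}$, let $w$ be the whole history, including Bob's latest word. By \eqref{eq:edge}, she can play a letter $x$ such that $wx$ merges $p$ and $q$. Merged states stay merged, so the final history merges the two ends of every edge of the tree. It is therefore constant on $C$.
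\end{proof}

\begin{theorem}[Lipin and Volkov]\label{thm:main}
On every $A_\omega$-automaton $\mA$ with $n$ states, Alice can win in at most $n-1$ moves. In particular, $\rt(\mA)\le n-1$.
\end{theorem}

\begin{proof}
We show by induction on $n$ that Alice can make the history a reset word within $n-1$ rounds. For $n=1$, the empty word is a reset word.

Let $n>1$ and let $k$ be the number of components. By Lemmas~\ref{lem:edge} and~\ref{lem:quotient}, $\qA$ is an $A_\omega$-automaton with $k<n$ states. By induction, within $k-1$ rounds Alice obtains a history $u$ that resets $\qA$, which means that $Q{\cdot}u$ lies in one component $C$. The other $k-1$ components are nonempty, so $|C|-1\le n-k$. Alice now plays according to Lemma~\ref{lem:tree}, as if the game had just begun. The next $|C|-1$ rounds produce a word $v$ that maps $C$ to a single state. Then $uv$ resets $\mA$, and the number of rounds is at most
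\[
(k-1)+(n-k)=n-1.
\]

If Bob always plays the empty word, the resulting reset word consists of Alice's letters only. Hence $\rt(\mA)\le n-1$.
\end{proof}

\begin{remarks}
1. As noted in~\cite{LV}, the bound is attained by the DFA with states $0,\dots,n-1$ and one letter $a$ acting by $j{\cdot}a=\max(j-1,0)$. For $n>1$, its graph has the single edge $\{0,1\}$, and its quotient is the same DFA with one state fewer.

2. The induction can be unrolled. For an arbitrary DFA $\mA$, put $\mA_0:=\mA$ and $\mA_{i+1}:=\overline{\mA_i}$, and let $c_i$ be the largest size of a component of $G(\mA_i)$. If $\mA$ is an $A_\omega$-automaton, then some $\mA_r$ has one state, by Lemmas~\ref{lem:edge} and~\ref{lem:quotient}. Conversely, if $\mA_r$ has one state, then applying Lemma~\ref{lem:tree} to $\mA_{r-1},\dots,\mA_0$ in turn shows that Alice wins on $\mA$ in at most $\sum_{i<r}(c_i-1)$ moves.
\end{remarks}

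\subsection{When Alice may play words}\label{subsec:words}

In the \emph{$m/\omega$-game}, Alice may append any nonempty word of length at most $m$, and Bob's moves are as before. The following bound is \cite[Proposition~3.9]{LV}, where it requires a further analysis of characteristics.

\begin{proposition}
If Alice has a winning strategy in the $m/\omega$-game on a DFA $\mA$ with $n\ge2$ states, then $\rt(\mA)\le m(n-2)+1$.
\end{proposition}

\begin{proof}
In \eqref{eq:edge}, let $x$ range over the nonempty words of length at most $m$. With the same change of $x$ in their proofs, Lemmas~\ref{lem:edge}--\ref{lem:tree} hold for the $m/\omega$-game. In particular, the number $k$ of components is less than $n$. We induct on $n$.

Suppose that $k=1$; this covers the base case $n=2$. Since $\mA$ is synchronizing, some letter $a$ merges two distinct states $p$ and $q$. Add the edge $\{p,q\}$ to the graph if it is missing, and choose a spanning tree containing it. Start with the word $a$ and treat the other $n-2$ edges as in Lemma~\ref{lem:tree}, appending at most $m$ letters for each. The result is a reset word of length at most $m(n-2)+1$.

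Suppose that $k\ge2$. By induction, a word of length at most $m(k-2)+1$ maps $Q$ into one component $C$. By Lemma~\ref{lem:tree}, with Bob playing empty words, some word of length at most $m(|C|-1)\le m(n-k)$ maps $C$ to a single state. The product of these two words is a reset word of length at most $m(n-2)+1$.
\end{proof}

\section{Conclusion}

The argument depends on the fact that $w$ in \eqref{eq:edge} ranges over all words. This makes the components compatible with the action of letters, and it lets an edge of the tree wait for its round, however long the history has become. Neither property is guaranteed when the length of Bob's words is bounded. Indeed, for every fixed bound, Lipin and Volkov \cite[Subsection~3.4]{LV} construct automata on which Alice wins although the reset threshold is quadratic in the number of states. Their problem of finding a quadratic upper bound in that setting is not addressed by the present method.

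\end{document}
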